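\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator*{\CT}{CT}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\X}{\mathsf X}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\begin{document}

\title{The exact range of the AFLT-type $q$-Baker--Forrester identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Jiang and Zhou evaluated the $q$-Baker--Forrester constant term with three Macdonald polynomials $P_\lambda,P_\xi,P_\mu$ inserted, under several restrictions on the partitions. We prove that, apart from cases where both sides vanish, the product formula holds if and only if $\ell(\mu)-m\le\xi_j\le m-\ell(\lambda)$ for $1\le j\le n-m$. In this range the normalized constant term splits into two AFLT-type $q$-Morris constant terms, and the splitting also gives an identity with four partitions. Finally, we replace $P_\lambda P_\xi$ by a Macdonald polynomial with prescribed symmetry and obtain a product formula with no condition linking $\lambda$ and $\xi$.
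\end{abstract}

\maketitle

\section{Introduction}

Morris recast Selberg's integral as a constant term identity, whose $q$-analogue was established by Habsieger \cite{Hab} and Kadell \cite{Kad}. This paper determines how far two extensions of their identity can be combined.

Let $0\le m\le n$ and $a,b,c\ge0$ be integers, and put
\[
r=n-m,\quad A=q^a,\quad B=q^b,\quad t=q^c,\quad p=qt,\quad w=q^mt^n=p^nq^{-r}.
\]
Write $(z)_k=(z;q)_k$ for the $q$-shifted factorial, $\chi(\cdot)\in\{0,1\}$ for the truth value of a statement, and
\[
F_{n,m}=\prod_{i=1}^n(1/x_i)_a(qx_i)_b\prod_{1\le i<j\le n}(x_i/x_j)_{c+\chi(j\le m)}(qx_j/x_i)_{c+\chi(j\le m)}.
\]
The $q$-Morris identity is
\begin{equation}\label{morris}
\CT_xF_{n,0}=\prod_{i=0}^{n-1}\frac{(q)_{ic+a+b}(q)_{(i+1)c}}{(q)_{ic+a}(q)_{ic+b}(q)_c}.
\end{equation}
One extension was proposed by Baker and Forrester \cite{BF} and settled by K\'arolyi, Nagy, Petrov and Volkov \cite{KNPV}:
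\begin{equation}\label{BF}
\frac{\CT_xF_{n,m}}{\CT_xF_{n,0}}=\prod_{k=1}^{m-1}\frac{1-p^{k+1}}{1-p}\,\frac{(qABt^{r+k})_k(qt^{r+k+1})_k}{(qAt^{r+k})_k(qBt^{r+k})_k}.
\end{equation}
We may therefore work with the averages $\av f_{n,m}=\CT_x(fF_{n,m})/\CT_xF_{n,m}$. By Lemma~\ref{rat}, the average of a monomial is given for all $a,b,c$ by one element of $\K=\mathbb Q(q,t,A,B)$. We extend the averages $\K$-linearly and read all identities between them in $\K$.

The other extension is the $q$-analogue, due to Albion, Rains and Warnaar \cite{ARW}, of the integral of Alba, Fateev, Litvinov and Tarnopolskiy \cite{AFLT}. Zhou \cite{Zhou} gave a constant term proof. Let $P_\lambda^{(q,t)}$ be the Macdonald polynomial, $n(\lambda)=\sum_i(i-1)\lambda_i$ and $[z]_\lambda=\prod_i(zt^{1-i})_{\lambda_i}$. In plethystic notation, set
\begin{align*}
R^{(q,t)}_{\lambda,\mu}(z)&=(-1)^{|\lambda|}q^{\sum_i\binom{\lambda_i+1}2}t^{-n(\lambda)}
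\frac{P^{(q,t)}_\lambda\big[\frac{1-z}{1-t}\big]P^{(q,t)}_\mu\big[\frac{t/(qB)-Az}{1-t}\big]}{[qAz/t]_\lambda\,[qBz/t]_\mu}\,N_{\lambda,\mu},\\
N_{\lambda,\mu}&=[qBt^{l-1}]_\mu\prod_{i=1}^{l}\frac{\prod_{j\ge1}(Bq^{1-\lambda_i+\mu_{j+1}}t^{i-j-1})_{\mu_j-\mu_{j+1}}}{(qBt^{i-1})_{\mu_1-\lambda_i}}.
\end{align*}
Any $l\ge\ell(\lambda)$ may be used, because the $i$th factor is $[qBt^{i-2}]_\mu/[qBt^{i-1}]_\mu$ when $\lambda_i=0$. Other superscripts on $R$ mean that $(q,t)$ is replaced throughout, with $A,B$ fixed. The identity of \cite{ARW}, in the form recorded in \cite[Section 1]{HJZ}, says that
\begin{equation}\label{ARW}
\Big\langle P^{(q,t)}_\lambda(x^{-1})\,P^{(q,t)}_\mu\Big[x_1+\dots+x_n+\frac{t/(qB)-A}{1-t}\Big]\Big\rangle_{n,0}=R^{(q,t)}_{\lambda,\mu}(t^n).
\end{equation}

Following earlier work of Xin and Zhou \cite{XZ}, Huang, Jiang and Zhou \cite{HJZ} combined \eqref{BF} and \eqref{ARW}. Write $y=(y_1,\dots,y_r)=(x_{m+1},\dots,x_n)$ and
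\[
\X=\sum_{i=1}^mx_i+\frac{q-p}{1-p}\sum_{j=1}^ry_j,\qquad
\X^*=\sum_{i=1}^mx_i^{-1}+\frac{1-t}{1-p}\sum_{j=1}^ry_j^{-1},\qquad
\alpha=\frac{t/B-A}{1-p}.
\]
Their constant term, divided by $\CT_xF_{n,m}$, is
\[
\Phi(\lambda,\xi,\mu)=\av{P^{(q,p)}_\lambda[\X^*]\,P^{(p,t)}_\xi(y^{-1})\,P^{(q,p)}_\mu[\X+\alpha]}_{n,m}.
\]
They evaluate it \cite[Theorem 1.1]{HJZ} when $\ell(\lambda),\ell(\mu)<m$ and one of the following holds: (i) $\xi=\emptyset$; (ii) $\lambda=\emptyset$ and $\xi_1\le m$; (iii) $|\lambda|+|\xi|\le\min\{r,m\}$. Our main theorem replaces all of these hypotheses by one necessary and sufficient condition.

\begin{thm}\label{main}
Let $\lambda,\xi,\mu$ be partitions with $\ell(\xi)\le r$ and $\lambda_{n+1}\le r$. The identity
\begin{equation}\label{maineq}
\Phi(\lambda,\xi,\mu)=t^{-|\xi|}\,R^{(q,p)}_{\lambda,\mu}(w)\,R^{(p,t)}_{\xi,\emptyset}(t^r)
\end{equation}
holds in $\K$ if and only if
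\begin{equation}\label{range}
\ell(\mu)-m\le\xi_j\le m-\ell(\lambda)\qquad\text{for }j=1,\dots,r.
\end{equation}
\end{thm}

The two standing assumptions lose nothing: if either fails, both sides of \eqref{maineq} are zero (for $\lambda$, use \cite[Proposition 3.3]{XZ} and \eqref{spec} below). Condition \eqref{range} puts no bound on $|\lambda|$, and it allows $\ell(\mu)>m$ when $\xi_r>0$. For $m=n$ it is empty, so Theorem~\ref{main} contains the whole of \eqref{ARW}.

The product in \cite{HJZ} is written in terms of the decreasing rearrangement $\eta^+$ of $\eta=(\lambda+\delta^m,\xi)$, where $\delta^m=(m-1,\dots,1,0)$. Relative to its case $\xi=\emptyset$, it reads
\begin{equation}\label{printed}
\frac{\Phi(\lambda,\xi,\mu)}{\Phi(\lambda,\emptyset,\mu)}=(qB)^{|\xi|}P^{(p,t)}_\xi\Big[\frac{1-t^r}{1-t}\Big]\prod_{(i,j)\in\eta^+/(\lambda+\delta^m)}\frac{1-q^{j-1}t^{m-i}/B}{1-Aq^jt^{n-i}}.
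\end{equation}
Outside \eqref{range} this product differs from the one in \eqref{maineq}, so we settle it separately.

\begin{thm}\label{thm-printed}
Let $m\ge1$, $\ell(\lambda),\ell(\mu)\le m$ and $\ell(\xi)\le r$. Then \eqref{printed} holds in $\K$ if and only if $\ell(\lambda)+\xi_1\le m$.
\end{thm}

Behind \eqref{maineq} is a factorization of the average itself. Let $\Lambda_d$ be the $\K$-span of the symmetric functions $P^{(q,p)}_\mu$ with $\ell(\mu)\le d$. Define a bilinear form $\M_z$ on symmetric functions by
\[
\M_z\big(P^{(q,p)}_\mu[\,\cdot+\alpha],\,P^{(q,p)}_\lambda\big)=R^{(q,p)}_{\lambda,\mu}(z).
\]
Let $\av{\cdot}'$ be the functional in $y_1,\dots,y_r$ whose values on monomials are those of $\av\cdot_{r,0}$ with $q$ replaced by $p$ and $t,A,B$ fixed.

\begin{thm}\label{split}
Let $f\in\Lambda_d$ and $g\in\Lambda_e$. Let $h(y)$ be a symmetric Laurent polynomial in which every exponent of every variable lies in $[e-m,m-d]$. Then
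\[
\av{f[\X]\,g[\X^*]\,h(y)}_{n,m}=\M_w(f,g)\,\av{h(ty)}'.
\]
\end{thm}

\begin{cor}\label{four}
If $\ell(\xi)\le r$ and $\ell(\mu)+\zeta_1-m\le\xi_j\le m-\ell(\lambda)$ for $j=1,\dots,r$, then
\begin{multline*}
\Big\langle P^{(q,p)}_\lambda[\X^*]\,P^{(p,t)}_\xi(y^{-1})\,P^{(q,p)}_\mu[\X+\alpha]\,P^{(p,t)}_\zeta\Big[y_1+\dots+y_r+\frac{t/(qB)-tA}{1-t}\Big]\Big\rangle_{n,m}\\
=t^{|\zeta|-|\xi|}R^{(q,p)}_{\lambda,\mu}(w)\,R^{(p,t)}_{\xi,\zeta}(t^r).
\end{multline*}
\end{cor}

When $\ell(\lambda)+\xi_1>m$, a product formula survives for a different insertion. Let $S_\eta$ be the Macdonald polynomial with prescribed symmetry, divided by the $t$-Vandermonde product (Section~\ref{sec-ns}). In cases (i), (ii) and (iii) it is proportional to $P^{(q,p)}_\lambda[\X]P^{(p,t)}_\xi(y)$, by \cite{HJZ}, \cite{BDF} and \cite{BLM} respectively. Let $*$ invert $q$, $t$ and all $x_i$. Put $\delta=(\delta^m,0^r)$ and $\theta=qBt^{n-1}$. For an integer vector $\nu$ define
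\[
\hat\nu_i=q^{-\nu_i}t^{\#\{j<i:\,\nu_j\ge\nu_i\}+\#\{j>i:\,\nu_j>\nu_i\}},\qquad \omega^\nu_i=1/(B\hat\nu_i),
\]
and for $\nu\in\mathbb Z^n$ let
\[
K(\mu,\nu)=\prod_{j=1}^n\Bigg(\frac{(qABt^{n-1}\omega^\nu_j)_\infty}{(q^{\chi(j\le m)}t^m\omega^\nu_j)_\infty}\prod_{i=1}^m\frac{(q^{\chi(j\le m)+i-m-\mu_i}t^i\omega^\nu_j)_\infty}{(q^{i-m-\mu_i}t^{i-1}\omega^\nu_j)_\infty}\Bigg).
\]

\begin{thm}\label{presc}
Let $m\ge1$, $\ell(\lambda),\ell(\mu)\le m$, $\ell(\xi)\le r$ and $\eta=(\lambda+\delta^m,\xi)$. Then
\[
\av{S_\eta^*\,P^{(q,p)}_\mu[\X+\alpha]}_{n,m}=\theta^{|\lambda|+|\xi|}w^{-|\mu|}\,S_\eta(\hat\delta)^*\,P^{(q,p)}_\mu\Big[\frac{t/B-Aw}{1-p}\Big]\frac{K(\mu,\eta)}{K(\emptyset,\delta)}.
\]
\end{thm}

The last quotient is a finite product, since $\hat\eta$ is a permutation of $\hat\delta$ up to powers of $q$. The value $S_\eta(\hat\delta)$ is the principal specialization, for which Gonz\'alez and Lapointe \cite{GL} give a product formula.

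The proof in \cite{HJZ} locates the roots of $\Phi$ as a function of $q^a$. We prove Theorem~\ref{main} differently, in three steps.
\begin{enumerate}
\item \textbf{The last $r$ variables.} A cyclic shift gives Theorem~\ref{split} for $f=g=1$.
\item \textbf{A $q$-difference system.} The generating series of the averages satisfies a system that involves $n,m,h$ only through $w$, up to a boundary term.
\item \textbf{The boundary term.} It vanishes in the range of Theorem~\ref{split}. Just outside, it is a nonzero constant term of the same kind with $m+1$ in place of $m$.
\end{enumerate}
Deriving $q$-difference systems for $q$-Selberg averages is the method of Aomoto and Kaneko; see \cite{Kan}. For Theorem~\ref{presc} we combine a Cauchy identity with evaluation symmetry, as Warnaar \cite{War} did for symmetric polynomials.

Section~\ref{sec-pre} collects background, and Section~\ref{sec-prep} carries out Steps (1) and (2). Theorems~\ref{split}, \ref{main}, \ref{presc} and \ref{thm-printed} are then proved in Sections~\ref{sec-split}--\ref{sec-printed}, in this order.

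\section{Preliminaries}\label{sec-pre}

\subsection{Symmetric functions and symmetrization}
Put $\F=\mathbb Q(q,t)$. We use standard facts from \cite[Chapter VI]{Mac}, among them
\begin{equation}\label{spec}
P^{(q,t)}_\lambda\Big[\frac{1-z}{1-t}\Big]=C_\lambda[z]_\lambda,\qquad C_\lambda\in\F^\times.
\end{equation}
Define $g_k$ by $\sum_kg_k(x)u^k=\prod_i(pux_i)_\infty/(ux_i)_\infty$. By the Pieri rule and a dimension count, the products $g_{k_1}\cdots g_{k_d}$ span $\Lambda_d$.

Let $D_c(x)=\prod_{i\ne j}(x_i/x_j)_c$ and $[k]_t!=\prod_{i=1}^k\frac{1-t^i}{1-t}$. In $k$ variables,
\begin{equation}\label{sym}
\prod_{i<j}(x_i/x_j)_c(qx_j/x_i)_c=D_c(x)\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j},\qquad
\sum_{\sigma\in\mathfrak S_k}\sigma\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}=[k]_t!,
\end{equation}
the second formula being \cite[III, (1.4)]{Mac}. So, in a constant term against a symmetric function of these variables, the first product may be replaced by $[k]_t!D_c/k!$. Also, for $i>m$ the Laurent polynomial $(tx_i-x_{i+1})F_{n,m}$ is antisymmetric in $x_i,x_{i+1}$. Hence
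\begin{equation}\label{hecke}
\av{(tx_i-x_{i+1})f}_{n,m}=0\quad\text{if $i>m$ and $f$ is symmetric in $x_i,x_{i+1}$}.
\end{equation}
The one-variable weight $\phi(z)=\phi_{a,b}(z)=(1/z)_a(qz)_b$ satisfies
\begin{equation}\label{phi}
(qz-A)\phi(qz)=(qBz-1)\phi(z),\qquad z\phi_{a,b}(z)=-\phi_{a-1,b+1}(z/q).
\end{equation}

\subsection{Rationality}
For weakly decreasing $\nu\in\mathbb Z^n$ we have
\begin{equation}\label{KK}
\av{P^{(q,t)}_\nu(x^{-1})}_{n,0}=(qB)^{|\nu|}P^{(q,t)}_\nu(1,t,\dots,t^{n-1})\frac{[1/B]_\nu}{[qAt^{n-1}]_\nu}.
\end{equation}
For $\nu_n\ge0$ this is \eqref{ARW} with $\mu=\emptyset$. The second formula in \eqref{phi} extends it to $\nu_n\ge-a$. For $\nu_n<-a$ both sides vanish, the left one by orthogonality, since $z^a\phi(z)$ is a polynomial.

\begin{lem}\label{rat}
For each Laurent monomial $f$, a single element of $\K$ specializes to $\av f_{n,m}$ for all $a,b,c\ge0$. It is regular at $B=0$. Those of its poles in $A$ that do not depend on $B$ are simple, and lie among the solutions of $Aq^jt^{n-i}=1$ with $i,j\ge1$.
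\end{lem}

\begin{proof}
For $m=0$, symmetrize by \eqref{sym}, expand in the $P_\nu^{(q,t)}(x^{-1})$, and apply \eqref{KK}. In general, $\av f_{n,m}=\av{fV}_{n,0}/\av V_{n,0}$, where
\begin{equation}\label{V}
V=\prod_{1\le i<j\le m}(x_i^{-1}-tx_j^{-1})(x_i-px_j).
\end{equation}
The average $\av V_{n,0}$ is the product \eqref{BF}. It is nonzero at $B=0$, and all its zeros in $A$ depend on $B$.
\end{proof}

Consequently it suffices to check identities between averages for positive integers $a,b,c$.

\subsection{Nonsymmetric Macdonald polynomials}\label{sec-ns}
This subsection is needed only in Sections~\ref{sec-presc} and~\ref{sec-printed}. Our conventions are those of \cite{HJZ,Mar,MN}. Let $s_i$ exchange $x_i$ and $x_{i+1}$, and let
\[
T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad \Delta_t=\prod_{1\le i<j\le m}(tx_i-x_j).
\]
The nonsymmetric Macdonald polynomials $E_\nu$, $\nu\in\mathbb Z^N$, form a basis of $\F[x_1^{\pm1},\dots,x_N^{\pm1}]$, and $T_iE_\nu$ lies in the span of $E_\nu$ and $E_{s_i\nu}$. The sum $\sum_{\sigma\in\mathfrak S_N}T_\sigma E_\nu$ is a multiple of $P^{(q,t)}_{\nu^+}$. For $\nu\in\mathbb N^N$, setting $x_N=0$ in $E_\nu$ gives $E_{(\nu_1,\dots,\nu_{N-1})}$ if $\nu_N=0$, and $0$ otherwise.

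Let $\mathcal A_t=\sum_\sigma(-t)^{-\ell(\sigma)}T_\sigma$ act on the first $m$ variables and $\mathcal S_t=\sum_\sigma T_\sigma$ on the others. One has $\mathcal A_tf=t^{-\binom m2}(\Delta_t/\Delta_1)\mathcal A_1f$. The polynomials
\[
S_\eta=\Delta_t^{-1}\mathcal A_t\mathcal S_tE_\eta,\qquad\eta=(\lambda+\delta^m,\xi),
\]
form a basis of the polynomials that are symmetric in each of the two blocks \cite{CL}. Permuting $\eta$ within the blocks only rescales $S_\eta$. When $N=m$, $S_{\lambda+\delta^m}$ is proportional to $P^{(q,p)}_\lambda$ \cite{Mar}.

Cherednik's evaluation pairing \cite{Ch} (see \cite[Section 3]{CL} for these conventions) is a symmetric bilinear form on Laurent polynomials, for which every $T_i$ is self-adjoint and
\begin{equation}\label{dual}
\{E_\nu,g\}=E_\nu(\hat0)\,g(\hat\nu),\qquad E_\nu(\hat0)\ne0.
\end{equation}
If $\nu$ is a permutation of $\eta$ within the blocks, then $\hat\nu$ is such a permutation of $\hat\eta$. Apply \eqref{dual} to the expansion of $\Delta_tS_\eta$, and then to that of $\Delta_t\propto\Delta_tS_\delta$. For $g$ symmetric in each block this gives, as in \cite{CL},
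\begin{equation}\label{bidual}
\{\Delta_tS_\eta,\Delta_tg\}=g(\hat\eta)\{\Delta_tS_\eta,\Delta_t\}=g(\hat\eta)\,S_\eta(\hat\delta)\,\{\Delta_t,\Delta_t\}.
\end{equation}
Here $\{\Delta_t,\Delta_t\}$ is a nonzero multiple of $\{E_\delta,\Delta_t\}=E_\delta(\hat0)\Delta_t(\hat\delta)\ne0$.

Finally, Mimachi and Noumi \cite[Theorem A]{MN} proved that, for certain $a_\pi\in\F^\times$,
\begin{equation}\label{cauchy}
\Omega(x;\omega):=\prod_{i,j=1}^N\frac{(q^{\chi(i\ge j)}tx_i\omega_j)_\infty}{(q^{\chi(i>j)}x_i\omega_j)_\infty}=\sum_{\pi\in\mathbb N^N}a_\pi E_\pi(x;q,t)E_\pi(\omega;q^{-1},t^{-1}).
\end{equation}
A vector $\omega$ with fewer than $N$ entries is padded with zeros.

\section{Preparations for Theorem~\ref{split}}\label{sec-prep}

In all constant term computations of this section, $a,b,c$ are positive integers.

\subsection{The last $r$ variables}
Let $\mathcal V$ be the span of the monomials $y^\beta$ with $\beta\in[-m,m]^r$.

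\begin{prop}\label{marg}
For $H\in\mathcal V$ we have $\av{H(y)}_{n,m}=\av{H(ty)}'$.
\end{prop}

\begin{proof}
Assume $r\ge1$. For $|k|\le m$, the function $u^{k-1}/\prod_{i=1}^{m+1}(1-u/z_i)(1-tz_i/u)$ has no residue at $0$ or $\infty$. Add up its residues and multiply by $(1-t)D_{c+1}(z)$. With $z^{(i)}$ denoting $z$ without $z_i$, we get
\[
\sum_iz_i^kD_{c+1}(z^{(i)})\prod_{j\ne i}(z_j/z_i)_c(qz_i/z_j)_c=\sum_i(tz_i)^kD_{c+1}(z^{(i)})\prod_{j\ne i}(z_i/z_j)_c(qz_j/z_i)_c.
\]
Take $z=(x_1,\dots,x_m,y_1)$, and symmetrize the first block of $F_{n,m}$ by \eqref{sym}. The factors of $F_{n,m}$ not displayed above have a product that is symmetric in $z$. Hence, for $H\in\mathcal V$, the constant term of $HF_{n,m}$ is unchanged if we replace $y_1$ by $ty_1$ in $H$ and, for every $i\le m$, replace $(x_i/y_1)_c(qy_1/x_i)_c$ by $(y_1/x_i)_c(qx_i/y_1)_c$.

Now $y_1$ is paired with every other variable $x_i$ through $(y_1/x_i)_c(qx_i/y_1)_c$. The substitution $y_1\mapsto qy_1$ preserves constant terms and turns this factor into $(x_i/y_1)_c(qy_1/x_i)_c$, so that $y_1$ becomes the last variable. By \eqref{phi}, the functional $\mathcal L=\av\cdot_{n,m}$ therefore satisfies
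\begin{equation}\label{cyc}
\mathcal L\big((y_1/t-A)H\big)=\mathcal L\big((qBy_r-1)H(py_r,y_1,\dots,y_{r-1})\big)\quad\text{if }H,\,y_1H\in\mathcal V.
\end{equation}
By \eqref{hecke} it also satisfies
\begin{equation}\label{hk}
\mathcal L\Big((ty_j-y_{j+1})\frac{H-H|_{y_j\leftrightarrow y_{j+1}}}{y_j-y_{j+1}}\Big)=0\quad\text{if }H\in\mathcal V.
\end{equation}
For $\av\cdot_{r,0}$ the substitution $y_1\mapsto qy_1$ alone gives
\[
\av{(y_1-A)H}_{r,0}=\av{(qBy_r-1)H(qy_r,y_1,\dots,y_{r-1})}_{r,0}
\]
for all $H$. Thus $H\mapsto\av{H(ty)}'$ satisfies \eqref{cyc}, and it satisfies \eqref{hk} as well.

Both functionals take the value $1$ at $H=1$. It remains to show that the solutions of \eqref{cyc} and \eqref{hk} on $\mathcal V$ form a space of dimension at most one over $\K$. Specialization cannot raise the rank of a linear system, so we may put $t=1$. Then \eqref{hk} says that $\mathcal L$ is symmetric, and \eqref{cyc} becomes
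\[
(1-q^{\beta_1+1}B)\mathcal L(y_1y^\beta)=(A-q^{\beta_1})\mathcal L(y^\beta).
\]
These relations determine $\mathcal L$ from $\mathcal L(1)$.
\end{proof}

\subsection{A residue representation}
For the rest of the section, $z_1,\dots,z_n,y_1,\dots,y_r$ are independent variables and
\[
\X=\sum_iz_i-\frac{1-q}{1-p}\sum_jy_j,\qquad\X^*=\sum_iz_i^{-1}-\frac{t(1-q)}{1-p}\sum_jy_j^{-1}.
\]
At $z=x$, $y_j=x_{m+j}$ these are the alphabets of the introduction. Put
\[
W_r=\frac{D_{c+1}(z)\,D_1(y)\prod_i\phi(z_i)}{\prod_{i,j}(1-y_j/z_i)(1-tz_i/y_j)}.
\]
Alphabets of this shape define the super Macdonald polynomials of Sergeev and Veselov \cite{SV}, and the denominator of $W_r$ also occurs in the weight of \cite{AHL}.

Let $\mathcal R_jf$ be minus the sum of the residues of $f\,dy_j/y_j$ at the $2n$ points $y_j=z_i$ and $y_j=z_i/q$. We apply these operators only to functions with no poles along $y_j=y_l$, so they commute. Set
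\[
I_r(f)=\CT_z\mathcal R_1\cdots\mathcal R_r(fW_r).
\]
Rational functions of $z$ are expanded as iterated Laurent series in a fixed order. Then $\CT_z$ is invariant under each shift $\tau_i\colon z_i\mapsto qz_i$.

\begin{lem}\label{res}
If the Laurent polynomial $f(z;y)$ is symmetric in $z$ and in $y$, then
\[
I_r(f)=\frac{n!\,r!}{(1-t)^r[m]_p!\,[r]_t!}\CT_xf(x;x_{m+1},\dots,x_n)F_{n,m}.
\]
\end{lem}

\begin{proof}
Only the simple poles $y_j=z_{i_j}$ contribute, and $D_1(y)$ forces the $i_j$ to be distinct. The choice $y_j=z_{m+j}$ replaces $W_r$ by the Laurent polynomial
\[
(1-t)^{-r}D_{c+1}(z_1,\dots,z_m)D_c(z_{m+1},\dots,z_n)\prod_{i\le m<j}(z_i/z_j)_c(qz_j/z_i)_c\prod_i\phi(z_i).
\]
All $n!/m!$ choices give the same constant term. Now apply \eqref{sym} to each block.
\end{proof}

\subsection{A $q$-difference system}
Fix $d,e\ge0$. Define $\G=\prod_{k=1}^dG(u_k)\prod_{k=1}^e\widetilde G(v_k)$, where
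\begin{align*}
G(u)&=\sum_kg_k[\X]u^k=\prod_i\frac{(puz_i)_\infty}{(uz_i)_\infty}\prod_j(1-uy_j),\\
\widetilde G(v)&=\sum_kg_k[\X^*]v^k=\prod_i\frac{(pv/z_i)_\infty}{(v/z_i)_\infty}\prod_j(1-tv/y_j).
\end{align*}
For $k\le d$ put $s_k=1/(pu_k)$ and $\epsilon_k=1$. For $d<k\le d+e$ put $s_k=v_{k-d}/q$ and $\epsilon_k=w$. Let $\sigma_k$ be the shift $s_k\mapsto qs_k$, and
\begin{multline*}
L_k=\Big(1-\frac A{qps_k}\Big)\epsilon_k\sigma_k-1+\frac{Aw+p^e}{qps_k}-\frac{wB}{p^d}\\
-\frac{w(1-p)}{qp^d}\sum_{j=1}^{d+e}\frac{1-qBs_j}{\epsilon_j(s_j-ps_k)}\prod_{l\ne j}\frac{s_j-ps_l}{s_j-s_l}\;\sigma_j^{-1}.
\end{multline*}
The coefficients of $L_k$ become power series in $u,v$ after multiplication by $v_1\cdots v_e$ and the Vandermonde products in $u$ and in $v$. Equations involving $L_k$ are meant in this formal sense.

\begin{prop}\label{ward}
Let $h(y)$ be a symmetric Laurent polynomial with exponents in $[h_-,h_+]$, and let $1\le k\le d+e$. Then
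\begin{equation}\label{wardeq}
L_kI_r(h\G)=-\sum_{j=1}^r\CT_z\Big(\prod_{l\ne j}\mathcal R_l\Big)\Big(\Res_{y_j=0}+\Res_{y_j=\infty}\Big)\Theta_j\frac{dy_j}{y_j},
\end{equation}
where
\[
\Theta_j=(1-q^{-1})\,h\G W_r\,\frac{y_j-A/q}{y_j-ps_k}\prod_i\frac{1-tz_i/y_j}{1-z_i/(qy_j)}\prod_{l\ne j}\frac{1-y_l/(qy_j)}{1-y_l/y_j}.
\]
Each coefficient of $\Theta_j$ as a series in $u,v$ is $O(y_j^{\,h_--e+m+1})$ at $0$ and $O(y_j^{\,h_++d-m-1})$ at $\infty$.
\end{prop}

\begin{proof}
Put
\[
\rho^+(s)=\prod_i\frac{s-z_i/p}{s-z_i}\prod_j\frac{s-y_j/t}{s-y_j/p},\qquad
\rho^-(s)=\frac1{\rho^+(s/p)}=\prod_i\frac{s-pz_i}{s-z_i}\prod_j\frac{s-y_j}{s-qy_j}.
\]
Then $\rho^\pm(\infty)=1$ and $\rho^\pm(0)=w^{\mp1}$. The product formulas for $G$ and $\widetilde G$ give
\begin{equation}\label{shifts}
\sigma_k^{-1}\G=\epsilon_k\rho^+(s_k)\G,\qquad\epsilon_k\sigma_k\G=\rho^-(qps_k)\G,\qquad\tau_i\G=p^{-d}\prod_l\frac{z_i-ps_l}{z_i-s_l}\,\G.
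\end{equation}
Consider the rational functions
\[
\Psi^-(s)=\frac{(s-A)\rho^-(s)}{s(s-qps_k)},\qquad
\Psi^+(s)=\frac{w(1-qBs)\rho^+(s)}{qp^d\,s(s-ps_k)}\prod_l\frac{s-ps_l}{s-s_l}.
\]
The residues of $\Psi^-$ at $0$, $\infty$ and $qps_k$ are
\[
\frac{Aw}{qps_k},\qquad-1,\qquad\Big(1-\frac A{qps_k}\Big)\rho^-(qps_k).
\]
Those of $\Psi^+$ at $0$, $\infty$ and $s_j$ are
\[
-\frac{p^e}{qps_k},\qquad\frac{wB}{p^d},\qquad\frac{w(1-p)(1-qBs_j)}{qp^d(s_j-ps_k)}\rho^+(s_j)\prod_{l\ne j}\frac{s_j-ps_l}{s_j-s_l}.
\]
The residues of each function sum to zero, so \eqref{shifts} yields
\begin{equation}\label{three}
L_k\G=\G\sum_i\Res_{s=z_i}(\Psi^+-\Psi^-)+\G\sum_j\Res_{s=y_j/p}\Psi^+-\G\sum_j\Res_{s=qy_j}\Psi^-.
\end{equation}
We multiply by $h$ and apply $I_r$ to the three sums in turn. All denominators $y_j-y_l$ cancel against $D_1(y)$.

For the first sum, let $\rho_i^\pm$ be the residue of $\rho^\pm(s)/s$ at $s=z_i$. By \eqref{phi},
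\begin{align*}
\frac{\tau_i\big((z_i-A)\rho_i^-W_r\big)}{W_r}&=(qBz_i-1)(1-p)\prod_{l\ne i}\frac{1-pz_i/z_l}{1-z_i/z_l}\prod_j\frac{1-tz_i/y_j}{1-pz_i/y_j}\\
&=w(1-qBz_i)\rho_i^+.
\end{align*}
Together with \eqref{shifts}, this shows that $\tau_i$ maps $h\G W_r\Res_{z_i}\Psi^-$ to $h\G W_r\Res_{z_i}\Psi^+$. The nonzero finite poles in $y_j$ of the former are $z_i/q$, the $z_l$ with $l\ne i$, and all the $tz_l$. The shift moves $z_i/q$ to $z_i$ and $tz_i$ to $pz_i$. It thus preserves which poles are counted by $\mathcal R_j$, and commutes with $\mathcal R_j$ on this function. As $\CT_z\tau_i=\CT_z$, the first sum contributes zero.

The $j$th term of the second sum contains the factor $\prod_i(y_j-z_i)/(y_j-pz_i)$. This cancels all poles of $W_r$ counted by $\mathcal R_j$, so the second sum also contributes zero.

For the third sum, $h\G W_r\Res_{qy_j}\Psi^-=\Theta_j$. The factor of $\G$ that involves $y_j$ is
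\[
\prod_{l\le d}\Big(1-\frac{y_j}{ps_l}\Big)\prod_{l>d}\Big(1-\frac{ps_l}{y_j}\Big).
\]
After multiplication by $(y_j-A/q)/(y_j-ps_k)$ it is still a Laurent polynomial with exponents in $[-e,d]$. Hence $\Theta_j$ is a Laurent polynomial in $y_j$ with exponents in $[h_--e-r+1,\,h_++d+r-1]$, divided by $\prod_{i=1}^n(1-y_j/z_i)(1-z_i/(qy_j))$. This gives the stated orders. Moreover $\mathcal R_j$ counts all poles except $0$ and $\infty$, which gives \eqref{wardeq}.
\end{proof}

Expanding the coefficients of $L_k$ in $u$ and $v$, we find
\begin{align}
L_k&=\sigma_k-1+B\,U_k+(\text{terms raising the degree in }u)&&(k\le d),\label{lowu}\\
qps_kL_k&=Aw(1-\sigma_k)+U_k+(\text{terms raising the degree in }v)&&(k>d).\label{lowv}
\end{align}
Here the operators $U_k$ are free of $A,B$ and preserve the degrees in $u$ and in $v$. No term lowers either degree.

\begin{lem}\label{uniq}
A series in $\K[[u,v]]$ that is killed by all $L_k$ and has constant term zero vanishes.
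\end{lem}

\begin{proof}
Otherwise take a nonzero bihomogeneous component $f$ of least total degree, scaled to have coefficients in $\F[A,B]$. It is killed by the degree-preserving parts of \eqref{lowu} and \eqref{lowv}. Its lowest coefficient in $B$ is then fixed by $\sigma_1,\dots,\sigma_d$, so $f$ has degree zero in $u$. Its highest coefficient in $A$ is fixed by $\sigma_{d+1},\dots,\sigma_{d+e}$, so $f$ has degree zero in $v$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{split}}\label{sec-split}

By \eqref{ARW} with $c+1$ in place of $c$, for every $N\ge1$ we have
\begin{equation}\label{MN}
\M_{p^N}(f,g)=\av{f(x)g(x^{-1})}_{N,N}.
\end{equation}
Let $\M_z(\G)$ be the series obtained from $\G$ by replacing each $f[\X]g[\X^*]$ by $\M_z(f,g)$. Its coefficients are rational in $z$, with poles only where $Az$ or $Bz$ is a monomial in $q,p$.

Proposition~\ref{ward} with $r=0$ shows that, for $z=p^N$, this series is killed by the operators $L_k$ with $w$ replaced by $z$. By rationality the same holds for indeterminate $z$, and therefore at $z=w$.

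Now let $h$ have exponents in $[e-m,m-d]$. Every $\Theta_j$ vanishes at $0$ and $\infty$, so Lemma~\ref{res} and Proposition~\ref{ward} give $L_k\av{h\G}_{n,m}=0$ for all $k$. By Lemma~\ref{uniq} and Proposition~\ref{marg},
\[
\av{h\G}_{n,m}=\M_w(\G)\av h_{n,m}=\M_w(\G)\av{h(ty)}'.
\]
Taking coefficients proves Theorem~\ref{split}.\qed

\begin{proof}[Proof of Corollary~\ref{four}]
Take $d=\ell(\mu)$ and $e=\ell(\lambda)$. The function $P^{(q,p)}_\mu[\,\cdot+\alpha]=\sum_{\kappa\subseteq\mu}P^{(q,p)}_{\mu/\kappa}[\alpha]P^{(q,p)}_\kappa$ lies in $\Lambda_d$. The product $h$ of the factors indexed by $\xi$ and $\zeta$ has exponents in $[-\xi_1,\zeta_1-\xi_r]$, so Theorem~\ref{split} applies. Finally, \eqref{ARW} with $q$ replaced by $p$ gives $\av{h(ty)}'=t^{|\zeta|-|\xi|}R^{(p,t)}_{\xi,\zeta}(t^r)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec-main}

Sufficiency is the case $\zeta=\emptyset$ of Corollary~\ref{four}. For necessity we may assume $r\ge1$. From here on, $P$ without a superscript means $P^{(q,p)}$.

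\subsection{The upper bound on $\xi$}
Form the multiset of cells
\[
\mathcal C=\{(i,m-i+j):(i,j)\in\lambda\}\sqcup\{(m+i-j,j):(i,j)\in\xi\}.
\]

\begin{lem}\label{cells}
If $\ell(\lambda)+\xi_1>m$, then $\mathcal C$ has a repeated cell or a cell with a zero coordinate.
\end{lem}

\begin{proof}
Let $l=\ell(\lambda)$. If $l=0$, then $(0,m+1)\in\mathcal C$. If $1\le l\le m$, then $(l,m+1-l)$ arises from both $\lambda$ and $\xi$. If $l>m$, then $(m+1,0)\in\mathcal C$.
\end{proof}

By \eqref{spec} and the assumptions $\lambda_{n+1}\le r$, $\ell(\xi)\le r$, the right-hand side of \eqref{maineq} equals
\[
P_\mu\Big[\frac{t/B-Aw}{1-p}\Big]\prod_{(i,j)\in\mathcal C}\frac1{1-Aq^jt^{n-i}}
\]
times a nonzero factor free of $A$. Every zero in $A$ of the first factor depends on $B$. If $\ell(\lambda)+\xi_1>m$, Lemma~\ref{cells} thus produces a pole that Lemma~\ref{rat} forbids for $\Phi$. So \eqref{maineq} fails.

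\subsection{The lower bound on $\xi$}
Suppose now that $\ell(\lambda)+\xi_1\le m$ but $\ell(\mu)\ge d:=m+\xi_r+1$. Put $e=\ell(\lambda)$, $h=P^{(p,t)}_\xi(y^{-1})$ and
\[
\E(f,g)=\av{f[\X]g[\X^*]h}_{n,m}-\M_w(f,g)\av{h(ty)}'.
\]
We must show that $\E(P_\mu[\,\cdot+\alpha],P_\lambda)\ne0$.

If $f,g$ have coefficients in $\F$, then $\E(f,g)$ is regular at $B=0$. For the averages this is Lemma~\ref{rat}. For $\M_z(f,g)$, the coefficients of negative powers of $B$ are rational in $z$ and vanish at every $z=p^N$ by \eqref{MN}, so they vanish identically. Write $\E_0(f,g)$ for the value at $B=0$.

By Theorem~\ref{split}, $\E$ vanishes on $\Lambda_{d-1}\times\Lambda_e$. In the expansion
\[
B^{|\mu|-d}P_\mu[\,\cdot+\alpha]=\sum_{\kappa\subseteq\mu}B^{|\kappa|-d}P_{\mu/\kappa}\Big[\frac{t-AB}{1-p}\Big]P_\kappa
\]
only the terms with $\ell(\kappa)\ge d$ therefore matter. The unique smallest such $\kappa$ is $(1^d)$, and so
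\[
B^{|\mu|-d}\,\E(P_\mu[\,\cdot+\alpha],P_\lambda)\Big|_{B=0}=P_{\mu/(1^d)}\Big[\frac t{1-p}\Big]\E_0(P_{(1^d)},P_\lambda).
\]
The skew function is positive for $0<q,t<1$, by the tableau formula \cite[VI, (7.13$'$)]{Mac}. Modulo $\Lambda_{d-1}$, the function $g_1^d$ is an $\F$-multiple of $P_{(1^d)}$. Hence it suffices to prove that $\E_0(g_1^d,P_\lambda)\ne0$.

Let $\E(\G)=\av{h\G}_{n,m}-\M_w(\G)\av{h(ty)}'$. Every monomial of this series is divisible by $u_1\cdots u_d$. By \eqref{lowu}, at $B=0$ the part of $L_1\E(\G)$ of degree $d$ in $u$ is
\begin{equation}\label{left}
(q^{-1}-1)\,u_1\cdots u_d\sum_{\beta\in\mathbb N^e}\E_0(g_1^d,g_{\beta_1}\cdots g_{\beta_e})v^\beta.
\end{equation}
On the other hand, $L_1\E(\G)=L_1I_r(h\G)/I_r(1)$, which Proposition~\ref{ward} computes. Here $h_-=-\xi_1\ge e-m$ and $h_+=-\xi_r=m+1-d$. So $\Theta_j$ vanishes at $0$ and has a finite limit at $\infty$.

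Let $\tilde\xi=(\xi_1+1,\dots,\xi_{r-1}+1)$, and let $\G'$ be $\G$ with the variable $y_r$ omitted. The coefficient of $y_r^{-\xi_r}$ in $h$ is $P^{(p,t)}_{(\xi_1,\dots,\xi_{r-1})}(y_1^{-1},\dots,y_{r-1}^{-1})$. The leading term of $D_1(y)$ supplies a factor $(y_1\cdots y_{r-1})^{-1}$. Thus
\[
\Theta_r\big|_{y_r=\infty}=\pm(1-q^{-1})\,u_1\cdots u_d\,z_1\cdots z_n\,P^{(p,t)}_{\tilde\xi}(y_1^{-1},\dots,y_{r-1}^{-1})\,\G'W_{r-1}.
\]
The $r$ terms in \eqref{wardeq} are equal by symmetry. Apply Lemma~\ref{res} with $r-1$ in place of $r$. Then absorb $z_1\cdots z_n$ into the weight by \eqref{phi}, and rescale all variables by $q$. Comparing with \eqref{left}, and using $P_\lambda\in\Lambda_e$, we find that $\E_0(g_1^d,P_\lambda)$ is an element of $\F^\times$ times the value at $B=0$ of
\begin{equation}\label{bdry}
\frac{\CT_xF_{n,m+1}\big|_{(a,b)\mapsto(a-1,b+1)}}{\CT_xF_{n,m}}\cdot\Phi(\lambda,\tilde\xi,\emptyset)\Big|_{(m,A,B)\mapsto(m+1,A/q,qB)}.
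\end{equation}
By \eqref{morris} and \eqref{BF}, the first factor lies in $\K$ and is finite and nonzero at $B=0$. The triple $(\lambda,\tilde\xi,\emptyset)$ satisfies \eqref{range} for $m+1$, so the second factor is given by \eqref{maineq}. It is nonzero, and it depends on $B$ only through factors $1-Bq^it^j$. Therefore \eqref{bdry} is nonzero at $B=0$, and Theorem~\ref{main} is proved.\qed

\section{Proof of Theorem~\ref{presc}}\label{sec-presc}

\subsection{A nonsymmetric AFLT-type identity}

\begin{prop}\label{ns}
Let $N\ge n$, $\nu\in\mathbb Z^n$ and $f\in\F[x_1,\dots,x_N]$. At $A=t^{N-n+1}/B$,
\[
\av{E_\nu^*\,f(\theta x_1,\dots,\theta x_n,t^n,\dots,t^{N-1})}_{n,0}=\theta^{|\nu|}E_\nu(\hat0)^*\,\frac{\{f,\Omega(\,\cdot\,;\omega^\nu)\}}{\Omega(\hat0;\omega^0)}.
\]
Here the pairing and $\Omega$ are in $N$ variables, $\omega^\nu$ and $\omega^0$ have $n$ entries, and $\Omega$ is expanded in powers of $1/B$.
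\end{prop}

For $f=E_\kappa$ the pairing equals $E_\kappa(\hat0)\Omega(\hat\kappa;\omega^\nu)$, so this is a product formula for two nonsymmetric Macdonald polynomials.

\begin{proof}
Define a functional on Laurent polynomials in $n$ variables by
\[
J(g)=\sum_{\pi\in\mathbb N^n}a_{(\pi,0)}E_{(\pi,0)}(\hat0)\,E_\pi(\hat0)^*B^{-|\pi|}g(\hat\pi),
\]
where $(\pi,0)\in\mathbb N^N$. Note that $\widehat{(\pi,0)}=(\hat\pi,t^n,\dots,t^{N-1})$. Put $\omega=\omega^\nu$ in \eqref{cauchy}, pair with $f$, and use \eqref{dual} and the symmetry of the pairing on both factors of the summand. This gives
\begin{equation}\label{J}
J\big(E_\nu^*\,f(x,t^n,\dots,t^{N-1})\big)=E_\nu(\hat0)^*\{f,\Omega(\,\cdot\,;\omega^\nu)\}.
\end{equation}
By telescoping, $\Omega(\hat0;\omega)=\prod_j(qt^N\omega_j)_\infty/(\omega_j)_\infty$. So the case $f=1$ reads
\[
J(E_\nu^*)/J(1)=E_\nu(\hat0)^*\,[1/B]_{\nu^+}/[qt^N/B]_{\nu^+}.
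\]
Next, $(T_ig)(\hat0)=tg(\hat0)$, and $\av{(T_ig-tg)^*}_{n,0}=0$ by \eqref{hecke}. Symmetrizing $E_\nu$ therefore turns \eqref{KK} into Marshall's formula \cite{Mar}
\[
\av{E_\nu^*}_{n,0}=\theta^{|\nu|}E_\nu(\hat0)^*\,[1/B]_{\nu^+}/[qAt^{n-1}]_{\nu^+}.
\]
The $E_\nu^*$ form a basis. Hence $J(g)/J(1)=\av{g(\theta x)}_{n,0}$ for all $g$ at the stated value of $A$, and \eqref{J} is the assertion.
\end{proof}

\subsection{Antisymmetrization}
Let $Q=\prod_{1\le i<j\le m}(1-tx_i\omega_j)(1-x_j\omega_i)$. The factors of $\Omega$ with $i,j\le m$ have product $Q\prod_{i,j\le m}(px_i\omega_j)_\infty/(x_i\omega_j)_\infty$. As $Q$ has degree less than $m$ in each $x_i$, the quotient $\mathcal A_1Q/\Delta_1$ is free of $x$. At $x_i=1/\omega_i$ only the identity permutation contributes to $\mathcal A_1Q$, and we obtain
\begin{equation}\label{AQ}
\mathcal A_tQ=t^{-\binom m2}\Delta_t\prod_{1\le i<j\le m}(\omega_i-t\omega_j).
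\end{equation}
The next lemma is \cite[Proposition 7.1]{HJZ} when $\ell(\mu)<m$.

\begin{lem}\label{fac}
If $\ell(\mu)\le m$, then $P_\mu[\X]$ is proportional to $S_{(\mu+\delta^m,0)}$, in any number $N\ge m$ of variables.
\end{lem}

\begin{proof}
Apply $\mathcal A_t$ to \eqref{cauchy} with $\omega=(\omega_1,\dots,\omega_m)$. By \eqref{AQ} and the symmetric Cauchy identity, there are $b_\mu\in\F^\times$ with
\[
\sum_{\pi\in\mathbb N^m}a_{(\pi,0)}\,\mathcal A_tE_{(\pi,0)}(x)\,E_\pi(\omega;q^{-1},t^{-1})=\sum_{\ell(\mu)\le m}b_\mu\,\Delta_tP_\mu[\X]\;P_\mu(\omega)\prod_{i<j}(\omega_i-t\omega_j).
\]
By the case $N=m$ with inverted parameters, $P_\mu(\omega)\prod_{i<j}(\omega_i-t\omega_j)$ is a combination of the $E_\pi(\omega;q^{-1},t^{-1})$ with $\pi^+=\mu+\delta^m$. Compare the coefficients of one that occurs.
\end{proof}

Now take $f=\Delta_tP_\mu[\X]$, in $N$ variables, in Proposition~\ref{ns}. Since $t^N=ABt^{n-1}$,
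\[
f(\theta x,t^n,\dots,t^{N-1})=\theta^{\binom m2+|\mu|}\Delta_tP_\mu[\X+\alpha],
\]
where $\X$ on the right is in $n$ variables. In $N$ variables, the value of $\X$ at $\hat\delta$ is
\[
q^{1-m}\frac{1-q^mt^N}{1-p}=\frac\theta w\cdot\frac{t/B-Aw}{1-p}.
\]
By Lemma~\ref{fac}, $\{f,\cdot\}$ depends only on values at certain points. At each of them, $x_i=t^{i-1}$ for $i>m$, and $(x_1,\dots,x_m)$ is a permutation of $(q^{i-m-\mu_i}t^{i-1})_{i\le m}$. There $\Omega(x;\omega^\nu)$ telescopes to $K(\mu,\nu)Q$. The operator $\mathcal A_t$ is self-adjoint and multiplies $f$ by a nonzero scalar. So \eqref{AQ} and \eqref{bidual} give
\[
\{f,\Omega(\,\cdot\,;\omega^\nu)\}=C\,(\theta/w)^{|\mu|}P_\mu\Big[\frac{t/B-Aw}{1-p}\Big]K(\mu,\nu)\,\Delta_t(\hat\nu)^*,
\]
with $C\ne0$ independent of $\mu$ and $\nu$.

Write $\Delta_tS_\eta=\sum_\nu c_\nu E_\nu$. For every $\nu$ that occurs, $K(\mu,\nu)=K(\mu,\eta)$. By \eqref{bidual}, $\sum_\nu c_\nu E_\nu(\hat0)\Delta_t(\hat\nu)=S_\eta(\hat\delta)\{\Delta_t,\Delta_t\}$. Sum Proposition~\ref{ns} with weights $c_\nu^*$, and divide by the case $\eta=\delta$, $\mu=\emptyset$. This shows that the right-hand side of Theorem~\ref{presc} equals
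\[
\av{\Delta_t\Delta_t^*\,S_\eta^*P_\mu[\X+\alpha]}_{n,0}\big/\av{\Delta_t\Delta_t^*}_{n,0}.
\]
By \eqref{sym}, $\Delta_t^*F_{n,0}$ is antisymmetric in $x_1,\dots,x_m$. Both $\Delta_t$ and $\prod_{i<j\le m}(x_i-px_j)$ antisymmetrize to nonzero multiples of $\Delta_1$. We may thus replace $\Delta_t\Delta_t^*$ by the product $V$ of \eqref{V} in this quotient, which then becomes the left-hand side of Theorem~\ref{presc}. The two sides are rational in $A$ and agree at $A=t^{N-n+1}/B$ for all $N\ge n$, so they are equal.\qed

\section{Proof of Theorem~\ref{thm-printed}}\label{sec-printed}

Suppose $\ell(\lambda)+\xi_1\le m$. For $j\le\xi_1$, column $j$ of $\lambda+\delta^m$ has height $m-j$. Hence $\eta^+/(\lambda+\delta^m)$ consists of the cells $(m+i-j,j)$ with $(i,j)\in\xi$. The right-hand side of \eqref{printed} is then $t^{-|\xi|}R^{(p,t)}_{\xi,\emptyset}(t^r)$, and Theorem~\ref{main} applies.

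Conversely, assume \eqref{printed}; we may suppose $r\ge1$. Expand $H=P_\lambda[\X]P^{(p,t)}_\xi(y)=\sum_\gamma d_\gamma S_\gamma$ and put $c_\gamma=d_\gamma S_\gamma(\hat\delta)$. Then $\sum_\gamma c_\gamma=H(\hat\delta)$, which is nonzero by \eqref{spec}. Let $e_1=x_1+\dots+x_n$. As $B\to\infty$, the quotient $K(\mu,\gamma)/K(\emptyset,\delta)$ tends to
\[
k_\gamma=\prod_{(i,j)\in\gamma^+/\delta}\frac1{1-Aq^jt^{n-i}}=1+\frac{qt^{n-1}}{1-q}\big(e_1(\hat\delta)-e_1(\hat\gamma)\big)^*A+O(A^2).
\]
Evaluate the left-hand side of \eqref{printed} by Theorem~\ref{presc} and Lemma~\ref{fac}, divide by $B^{|\xi|}$, and let $B\to\infty$. We find that $\sum_\gamma c_\gamma^*k_\gamma/k_\eta$ is free of $A$. The coefficient of $A$ gives
\begin{equation}\label{first}
H(\hat\delta)e_1(\hat\eta)=\sum_\gamma c_\gamma e_1(\hat\gamma)=\frac{\{\Delta_tH,\Delta_te_1\}}{\{\Delta_t,\Delta_t\}},
\end{equation}
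where the second equality is \eqref{bidual}.

We compute this pairing from the other side, using $e_1=e_1[\X]+\frac{1-q}{1-p}e_1(y)$. By Lemma~\ref{fac} and \cite[Proposition 2]{BDF}, the two summands are multiples of $S_{\gamma'}$ and $S_{\gamma''}$, where $\gamma'=(\delta^m+(1),0^r)$ and $\gamma''=(\delta^m,1,0^{r-1})$. At $\hat\delta$ we have $\X=q^{1-m}\frac{1-w}{1-p}$ and $y_j=t^{m+j-1}$. Passing to $\hat\gamma'$ adds $q^{1-m}(q^{-1}-1)$ to $\X$ and fixes $y$. Passing to $\hat\gamma''$ fixes $\X$ and divides $y_1$ by $p$.

The evaluation symmetry \cite[VI, (6.6)]{Mac}, with inverted parameters and extended polynomially in $w$, gives
\[
\frac{1-w}{1-p}\,P_\lambda\Big[\frac{1-w}{1-p}+q^{-1}-1\Big]=P_\lambda\Big[\frac{1-w}{1-p}\Big]\Big(\frac{1-w}{1-p}+\sum_i(q^{-\lambda_i}-1)p^{i-1}\Big).
\]
The same holds for $P^{(p,t)}_\xi$, with $(p,t,t^r)$ in place of $(q,p,w)$. By \eqref{bidual}, the right-hand side of \eqref{first} is therefore
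\[
H(\hat\delta)\Big(e_1(\hat\delta)+(1-q)\sum_{(i,j)\in\mathcal C}q^{-j}t^{i-1}\Big).
\]
The left-hand side is the same expression with $\eta^+/\delta$ in place of $\mathcal C$. So $\mathcal C=\eta^+/\delta$ as multisets, and Lemma~\ref{cells} forces $\ell(\lambda)+\xi_1\le m$.\qed

\end{document}
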